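\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{maincor}[main]{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem*{conj}{The Simon conjecture}
\def\tri{\triangle}
\def\l{\langle}
\def\r{\rangle}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Area}{Area}

\title[A Simons-type inequality for every Simon gap]{A Simons-type integral inequality for every gap of the Simon conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C24, 53C42, 58J50}
\keywords{minimal surfaces; Simons-type inequality; the Simon conjecture; Ricci pinching}

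\begin{document}
\begin{abstract}
Let $K(s)=2/(s(s+1))$ be the curvatures of Calabi's minimal $2$-spheres. We prove that every closed minimal surface in a unit sphere satisfies $\int (K-K(s))(K-K(s+1))\ge0$ for every $s\geq1$, with equality only for constant curvature. Nothing is assumed about the curvature, the genus or the codimension. The Simon conjecture, recently settled by Ding, Ge and Li, is the special case in which the integrand is nowhere positive. For nearly round minimal submanifolds of higher dimension we prove an analogous inequality, whose constant is asymptotically sharp in dimension three. It allows Ricci curvature to replace sectional curvature in the higher-dimensional Simon conjecture for such submanifolds.
\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Calabi~\cite{Cal}, a round $2$-sphere can be minimally immersed in a unit sphere $\mathbb S^N(1)$ only if its curvature is one of the numbers
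\[
K(s)\coloneqq\frac{2}{s(s+1)},\qquad s=1,2,\dots,
\]
and the immersion is then given by the spherical harmonics of degree $s$. In 1980, U.~Simon predicted that these values are separated by gaps (cf.~\cite{KS}).

\begin{conj}
If a closed minimal surface in $\mathbb S^N(1)$ has Gaussian curvature $K(s+1)\le K\le K(s)$, then $K\equiv K(s)$ or $K\equiv K(s+1)$.
\end{conj}

The squared norm $S$ of the second fundamental form equals $2-2K$, so the conjecture can equally be phrased with the numbers $S(s)\coloneqq2-2K(s)$.

The cases $s=1,2$ are classical (cf.~\cite{BKSS,KS}). Ding, Ge and Li~\cite{DGL1} derived them from the Simons-type inequalities
\[
\int_MS(3S-4)\ge0,\qquad \int_MS(3S-4)(3S-5)\ge0,
\]
which hold for positively curved minimal surfaces. Their next identity contains derivative terms of both signs, and it gives only part of the case $s=3$ (cf.~\cite{DGL1,DGL2}). They later proved the whole conjecture~\cite{DGL3} by another route, building on the eigenvalue comparison of Lin, Wang and Xu~\cite{LWX}, and extended it to all dimensions under pinching of the sectional curvature~\cite{DGL4}. Those proofs use the pointwise curvature bounds throughout, so they give no information about a surface whose curvature leaves the gap.

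In this paper we show that there is a Simons-type inequality behind every gap. It is always quadratic, and it holds for all closed minimal surfaces.

\begin{main}\label{A}
Let $M$ be a closed surface minimally immersed in $\mathbb S^N(1)$. Then, for every integer $s\ge1$,
\begin{equation}\label{main}
\int_M\big(K-K(s)\big)\big(K-K(s+1)\big)=\frac14\int_M\big(S-S(s)\big)\big(S-S(s+1)\big)\ge0.
\end{equation}
Equality holds if and only if $K\equiv K(s)$ or $K\equiv K(s+1)$.
\end{main}

The Simon conjecture follows at once. We also obtain a quantization of the area from an $L^2$ condition alone. We write $\fint$ for the mean value and put $\bar K=\fint_MK$.

\begin{maincor}\label{B}
Let $M$ be a minimal $2$-sphere immersed in $\mathbb S^N(1)$, and define $s$ by $2\pi s(s+1)\le\Area(M)<2\pi(s+1)(s+2)$. If
\[
\fint_M\big(K/\bar K-1\big)^2\le\frac{4}{(s+1)^2(s+2)},
\]
then $M$ has the area $2\pi s(s+1)$ of Calabi's sphere of degree $s$.
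\end{maincor}

For $s\geq 3$, the idea is to expand the immersion in the spherical harmonics of the \emph{uniformizing} round metric. The degrees that occur are integers. If their mean is not an integer, then they have a definite variance, and we bound this variance by that of $K$. The same idea works in dimension $n\ge3$. Put
\[
\mu_r\coloneqq r(r+n-1),\qquad \kappa_r\coloneqq n/\mu_r .
\]
The $\kappa_r$ are the curvatures of the standard minimal $n$-spheres (cf.~\cite{dCW}). For a closed Riemannian $n$-manifold $M$, set
\[
Q\coloneqq\frac{\Ric}{n-1},\qquad \bar q\coloneqq\frac1n\fint_M\tr Q,\qquad \mathcal V\coloneqq\frac1n\fint_M|Q-\bar qI|^2 .
\]
We call $M$ \emph{$\varepsilon$-round} if $(1-\varepsilon)c\le\sec\le c$ for some constant $c>0$.

\begin{main}\label{C}
Let $n\ge3$ and $\eta>0$. There are $\varepsilon=\varepsilon(n,\eta)>0$ and $C=C(n)$ with the following property. If $M^n$ is a closed $\varepsilon$-round minimal submanifold of $\mathbb S^N(1)$ and $\kappa_{r+1}\le\bar q\le\kappa_r$, then
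\begin{equation}\label{mainC}
(\kappa_r-\bar q)(\bar q-\kappa_{r+1})\le\Big[\Big(\frac{n-1}{n+1}\Big)^2+\eta+\frac Cr\Big]\mathcal V,
\end{equation}
and $\mathcal V=0$ only if $M$ has constant curvature. For $n=3$, the constant $(\frac{n-1}{n+1})^2=\frac14$ cannot be lowered.
\end{main}

For small $\eta$ and large $r$ the bracket is less than $1$. Then \eqref{mainC} gives $\int_M\tr\big[(Q-\kappa_rI)(Q-\kappa_{r+1}I)\big]\ge0$, the analogue of \eqref{main}.

\begin{maincor}\label{D}
For each $n\ge3$ there are $\varepsilon_n>0$ and $r_n$ with the following property. Let $M^n$ be a closed minimal submanifold of $\mathbb S^N(1)$ with
\[
(n-1)\kappa_{r+1}\le\Ric\le(n-1)\kappa_r .
\]
Then $M$ has constant curvature $\kappa_r$ or $\kappa_{r+1}$ in each of these cases:
\begin{itemize}
\item[\emph{(i)}] $M$ is $\varepsilon_n$-round, and $r\ge1$ is arbitrary;
\item[\emph{(ii)}] $r\ge r_n$ and $\sec\le\kappa_r$;
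\item[\emph{(iii)}] $r\ge r_n$ and $n=3$.
\end{itemize}
\end{maincor}

\begin{rem}
The conclusion of \emph{(ii)} was proved in \cite[Theorem 1.5]{DGL3} for all $r$, but only for rotationally symmetric metrics. The product $(Q-\kappa_{r+1}I)(\kappa_rI-Q)$ already appears in \cite{DGL4}, where it is shown to vanish if $\kappa_{r+1}\le\sec\le\kappa_r$.
\end{rem}

\begin{rem}
Unlike Theorem~\ref{A}, the higher-dimensional results are conditional, and $\varepsilon_n$, $r_n$ are not explicit. Some condition is needed: the Clifford hypersurface $S^2\times S^2\subset\mathbb S^5(1)$ has $Q=\frac23I$, and $\kappa_2<\frac23<\kappa_1$. We do not know whether \emph{(iii)} holds for all $r$. Ricci curvature cannot be replaced by scalar curvature (see Section~\ref{berger}).
\end{rem}

\section{Notations and local formulas}

Manifolds are connected and immersions are smooth. Let $x:(M^n,g)\to\mathbb S^N(1)\subset\mathbb R^{N+1}$ be a minimal isometric immersion with second fundamental form $h$. Then
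\begin{equation}\label{gauss}
\Hess x=h-g\,x,\qquad \tri_gx=-nx .
\end{equation}
We denote by $g_0$ the unit round metric on $S^n$. Its Laplacian $\tri_0$ has eigenvalues $-\mu_j$, $j\geq 0$, and none of them lies strictly between $-\mu_{r+1}$ and $-\mu_r$. Expanding in spherical harmonics, we get
\begin{equation}\label{gap}
\fint_{S^n}\big\l\tri_0\Psi+\mu_r\Psi,\ \tri_0\Psi+\mu_{r+1}\Psi\big\r\ge0
\end{equation}
for every smooth $\Psi:S^n\to\mathbb R^{N+1}$. This is the observation behind the Temple--Kato eigenvalue bounds (cf.~\cite{Kato}).

From now until the end of Section~\ref{sec4} we take $n=2$, so that $\mu_s=s(s+1)$ and $K(s)=2/\mu_s$. We have
\[
\fint_M\big(K-K(s)\big)\big(K-K(s+1)\big)=\fint_M(K-\bar K)^2-\big(K(s)-\bar K\big)\big(\bar K-K(s+1)\big).
\]
Hence Theorem~\ref{A}, with its equality case, is clear unless $K(s+1)<\bar K<K(s)$. In that case $\chi(M)>0$, and after passing to a double cover we may assume that $M$ is a sphere. Put
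\[
\lambda\coloneqq\frac2{\bar K}=\frac{\Area(M)}{2\pi},\qquad V\coloneqq\fint_M\big(K/\bar K-1\big)^2 .
\]
Theorem~\ref{A} is then reduced to the following statement.

\begin{prop}\label{red}
If $M$ is a minimal $2$-sphere in $\mathbb S^N(1)$ with $\mu_s<\lambda<\mu_{s+1}$, then
\begin{equation}\label{goal}
V>\frac{(\lambda-\mu_s)(\mu_{s+1}-\lambda)}{\mu_s\mu_{s+1}} .
\end{equation}
\end{prop}

We shall use the following mean value inequality, a standard form of the monotonicity formula.

\begin{lem}\label{mean}
Let $M$ be a closed minimal surface in $\mathbb S^N(1)$. Let $p\in M$, $t=1-\l x,x(p)\r$ and $0<\tau<1$. If $f\ge0$ is $C^{1,1}$ and subharmonic on $\{t<\tau\}$, then
\[
\int_{\{t<\tau\}}f\ge\pi\tau(2-\tau)f(p).
\]
\end{lem}

\begin{proof}
We have $\tri t=2(1-t)$ and $|\nabla t|^2\le t(2-t)$. Put $I(\sigma)=\int_{\{t<\sigma\}}(1-t)f$, a nondecreasing function. For almost every $\sigma<\tau$, Green's formula and the coarea formula give
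\[
2I(\sigma)=\int_{\{t=\sigma\}}f|\nabla t|-\int_{\{t<\sigma\}}(\sigma-t)\tri f\le\frac{\sigma(2-\sigma)}{1-\sigma}I'(\sigma).
\]
So $I(\sigma)/(\sigma(2-\sigma))$ is nondecreasing. Its limit at $\sigma=0$ is at least $\pi f(p)$.
\end{proof}

\section{The cases $s=1,2$}

We recall the theorem of Calabi~\cite{Cal} and Barbosa~\cite{Bar}. A minimal $2$-sphere is linearly full in a great sphere of even dimension $2m$, and its area is a multiple of $4\pi$ not smaller than $2\pi m(m+1)$. If $m=1$, the immersion is a covering of a great $2$-sphere, so $\lambda=2$. Hence $2<\lambda<6$ never occurs, and Proposition~\ref{red} is vacuous for $s=1$.

Let $s=2$. Then $m=2$ and $\lambda\in\{8,10\}$. For both values, the right-hand side of \eqref{goal} is $\frac19$.

\subsection{Minimal spheres in $\mathbb S^4(1)$}
Put $\varphi=1-K=S/2\geq 0$. The ellipse of curvature of a minimal sphere in $\mathbb S^4(1)$ is a circle (cf.~\cite{Cal,Chern}). Thus the $(2,0)$-part of $h$ is a holomorphic section of a line bundle, its squared norm is a constant multiple of $\varphi$, and the normal curvature is $\pm\varphi$. It follows that the zeros of $\varphi$ are isolated and that, away from them,
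\begin{equation}\label{toda}
\tri\log\varphi=4K-2\varphi=4-6\varphi .
\end{equation}
The next lemma is the codimension two form of the first two identities of \cite{DGL1}. We include a proof because $K>0$ is not assumed here. The trace-free Hessian is denoted by $\Hess^\circ$.

\begin{lem}\label{ident}
We have
\[
\int_M|\nabla\varphi|^2=\int_M\varphi^2(3\varphi-2),\qquad
\int_M\frac{|\Hess^\circ\varphi|^2}{\varphi}=10\int_M\varphi(3\varphi-2)(\varphi-1).
\]
\end{lem}

\begin{proof}
By \eqref{toda}, the function $X=|\nabla\varphi|^2/\varphi$ equals $\tri\varphi+\varphi(6\varphi-4)$, so it is smooth on $M$. Integrating this relation against $1$ and against $\varphi$ gives
\[
\int_MX=2\int_M\varphi(3\varphi-2),\qquad \int_M\varphi X=\int_M\varphi^2(3\varphi-2).
\]
Now write $X=\varphi|\nabla\log\varphi|^2$ and apply Bochner's formula to $\log\varphi$. Using \eqref{toda} and $K=1-\varphi$, we find, away from the zeros,
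\[
\tri X=\frac{2|\Hess^\circ\varphi|^2}{\varphi}+\varphi(4-6\varphi)^2+(14-32\varphi)X .
\]
Integration gives the second identity.
\end{proof}

\subsection{Proof of Proposition~\ref{red} for $s=2$}
Suppose that $V\le\frac19$. Let $\bar\varphi$ be the mean of $\varphi$, and put $\sigma^2=\fint_M(\varphi-\bar\varphi)^2=\bar K^2V$. There are two possibilities:
\begin{itemize}
\item[(a)] $\Area(M)=16\pi$, \ $\bar\varphi=\frac34$, \ $\sigma^2\le\frac1{144}$;
\item[(b)] $\Area(M)=20\pi$, \ $\bar\varphi=\frac45$, \ $\sigma^2\le\frac1{225}$.
\end{itemize}

We first show that $\varphi<3$. Suppose that $\varphi$ attains its maximum $m_0\ge3$ at $p$. With $t$ as in Lemma~\ref{mean}, put
\[
\tau=\frac1{6m_0},\qquad c=\frac{3m_0-2}{1-\tau},\qquad F=\varphi\, e^{c(t-\tau)} .
\]
On $\{t<\tau,\ \varphi>0\}$ we have $\tri\log F\ge4-6m_0+2c(1-\tau)=0$. Hence $F$ and $f=(F-\bar\varphi)_+^2$ are subharmonic on $\{t<\tau\}$, and $f\le(\varphi-\bar\varphi)^2$ there. Since $c\tau<\frac12$, we have $F(p)>\frac35m_0$. Lemma~\ref{mean} gives
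\[
\Area(M)\,\sigma^2\ge\pi\cdot\frac{35}{18}\cdot\frac{(\frac35m_0-\bar\varphi)^2}{6m_0}\ge\frac{35\pi}{324}\Big(\frac95-\bar\varphi\Big)^2 .
\]
The right-hand side exceeds $\frac\pi9$ in case (a) and $\frac{4\pi}{45}$ in case (b). Both are impossible, so $\varphi<3$.

Let $P(y)=y(3y-2)(y-1)$. Then
\[
P(\varphi)=P(\bar\varphi)+P'(\bar\varphi)(\varphi-\bar\varphi)+(3\varphi+6\bar\varphi-5)(\varphi-\bar\varphi)^2,
\]
so that $\fint_MP(\varphi)\le P(\bar\varphi)+(4+6\bar\varphi)\sigma^2$. In case (b) this is at most $-\frac8{125}+\frac{44}{1125}<0$, which contradicts Lemma~\ref{ident}. In case (a) it is at most $-\frac3{64}+\frac{17}{288}=\frac7{576}$. Then Lemma~\ref{ident} and $\varphi<3$ give
\begin{equation}\label{upper}
2\fint_M|\Hess^\circ\varphi|^2\le60\cdot\frac7{576}<1 .
\end{equation}
On the other hand, $y^2(3y-2)$ lies above its tangent at $y=\frac34$ for $y\ge0$. By Lemma~\ref{ident}, $E\coloneqq\fint_M|\nabla\varphi|^2\ge\frac9{64}$. The Cauchy--Schwarz inequality gives $\fint_M(\tri\varphi)^2\ge E^2/\sigma^2\ge144E^2$. By Bochner's formula and $K\le1$,
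\[
2\fint_M|\Hess^\circ\varphi|^2=\fint_M\big[(\tri\varphi)^2-2K|\nabla\varphi|^2\big]\ge E(144E-2)>2 .
\]
This contradicts \eqref{upper}.\qed

\section{The case $s\ge3$}\label{sec4}

In this section $\tri$, $\nabla$, $\fint$ and the norms $\|f\|_k=(\fint|f|^k)^{1/k}$ refer to a round metric $g_0$ of curvature $1$ on $S^2$. We write $\|f\|=\|f\|_2$.

\subsection{An integral inequality on the round sphere}
The metric $\hat g=\bar Kg$ has area $4\pi$. By uniformization, $\hat g=v^{-2}g_0$ for a round metric $g_0$ and a positive function $v$ with $\fint v^{-2}=1$. The following lemma holds for every choice of $g_0$ in the conformal class.

\begin{lem}\label{ext}
For every $s\ge1$,
\[
\frac{(\lambda-\mu_s)(\mu_{s+1}-\lambda)}{\mu_s\mu_{s+1}}\le\|v\|^2-1+\frac{\|\tri v\|^2}{\mu_s\mu_{s+1}} .
\]
\end{lem}

\begin{proof}
Since $g=\frac\lambda2v^{-2}g_0$, we have $\tri x=-\lambda v^{-2}x$ by \eqref{gauss}, and $|dx(\nabla v)|^2=\frac\lambda2v^{-2}|\nabla v|^2$. For $\Psi=vx$ and any constant $\mu$,
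\[
\tri\Psi+\mu\Psi=\Big(\tri v+\mu v-\frac\lambda v\Big)x+2\,dx(\nabla v),
\]
and the two terms on the right are orthogonal. So \eqref{gap} reads
\[
\fint\Big[(\tri v+\mu_sv)(\tri v+\mu_{s+1}v)-\lambda(\mu_s+\mu_{s+1})+\frac{\lambda^2}{v^2}-2\lambda\frac{\tri v}v+2\lambda\frac{|\nabla v|^2}{v^2}\Big]\ge0 .
\]
The last two terms add up to $-2\lambda\tri\log v$, which has mean zero. Therefore
\[
\lambda(\mu_s+\mu_{s+1})-\lambda^2\le\|\tri v\|^2-(\mu_s+\mu_{s+1})\|\nabla v\|^2+\mu_s\mu_{s+1}\|v\|^2 .
\]
Now discard the gradient term and subtract $\mu_s\mu_{s+1}$.
\end{proof}

\subsection{The conformal factor}
This subsection is purely intrinsic. Let $\hat g$ be any smooth metric of area $4\pi$ on $S^2$, with curvature $\hat K$. Let $V$ be the mean of $(\hat K-1)^2$ with respect to $\hat g$. For $\hat g=\bar Kg$, this agrees with the earlier definition. Given a round metric $g_0$ conformal to $\hat g$, write
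\[
\hat g=\rho\,g_0,\qquad \rho=v^{-2}=k\,e^{2w},\qquad \fint w=0,\qquad k=\Big(\fint e^{2w}\Big)^{-1}\le1 .
\]
We call $g_0$ \emph{admissible} for $\hat g$ if $\|w\|_\infty\le0.3$ and $w$ is orthogonal to the spherical harmonics of degree one. Normalizations of this kind go back to Hersch~\cite{Her}.

\begin{lem}\label{apriori}
If $V\le\frac1{15}$ and $g_0$ is admissible, then
\[
\|w\|_\infty<0.3,\qquad \|v\|^2-1\le\tfrac34V,\qquad \|\tri v\|^2\le44\,V .
\]
\end{lem}

\begin{proof}
Put $f=\rho(\hat K-1)$. Since $\rho\le e^{0.6}$, we have $\|f\|\le1.35\sqrt V$. Write $\rho-k=\beta w$, where $\beta=k(e^{2w}-1)/w$. Then $1.5k\le\beta\le2.75$, and the curvature equation $\rho\hat K=1-\tri w$ becomes
\begin{equation}\label{weq}
-\tri w-\beta w=f+(k-1).
\end{equation}
Only harmonics of degree $j\ge2$ occur in $w$, so $\|\nabla w\|^2\ge6\|w\|^2$. Pairing \eqref{weq} with $w$ gives $3.25\|w\|\le\|f\|$. Hence
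\[
\|w\|\le0.42\sqrt V,\qquad \|w\|^2\le0.012 .
\]
Since $e^y\le1+y+\frac58y^2$ for $|y|\le0.6$, we get $1/k\le1+2.5\|w\|^2\le1.03$. In particular $|\beta-2|\le0.75$.

The function $\zeta=-(\tri+2)w$ has mean zero. By \eqref{weq}, it differs from $f+(\beta-2)w$ by a constant. Thus
\[
\|\zeta\|\le(1.35+0.75\cdot0.42)\sqrt V\le1.67\sqrt V .
\]
A spherical harmonic $Y$ of degree $j$ satisfies $\|Y\|_\infty\le\sqrt{2j+1}\,\|Y\|$. Moreover,
\[
\sum_{j\ge2}\frac{2j+1}{(\mu_j-2)^2}=\frac13\sum_{j\ge2}\Big(\frac1{(j-1)^2}-\frac1{(j+2)^2}\Big)=\frac{49}{108}<0.674^2 .
\]
By the Cauchy--Schwarz inequality, $\|w\|_\infty\le0.674\,\|\zeta\|\le0.674\cdot1.67/\sqrt{15}<0.3$.

Next, $\cosh y\le1+0.52y^2$ for $|y|\le0.6$. Therefore
\[
\|v\|^2=\fint e^{2w}\fint e^{-2w}\le\Big(\fint\cosh2w\Big)^2\le\big(1+2.08\|w\|^2\big)^2\le1+4.22\|w\|^2\le1+\tfrac34V .
\]

Finally, $\|\tri w\|\le\frac32\|\zeta\|\le2.51\sqrt V$, and $\|\Hess w\|\le\|\tri w\|$ by Bochner's formula. From
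\[
\fint|\nabla w|^4=-\fint w\big(|\nabla w|^2\tri w+2\Hess w(\nabla w,\nabla w)\big)
\]
we obtain $\|\nabla w\|_4^2\le3\|w\|_\infty\|\tri w\|\le0.9\|\tri w\|$. Since $\tri v=v(|\nabla w|^2-\tri w)$ and $v\le\sqrt{1.03}\,e^{0.3}\le1.38$, we conclude that
\[
\|\tri v\|\le1.38\cdot1.9\cdot2.51\sqrt V\le\sqrt{44V}.\qedhere
\]
\end{proof}

To find an admissible metric, we use the theorem of Chru\'sciel~\cite{Chr} on the Calabi flow (see also Struwe~\cite{Str}). Starting from any smooth metric on $S^2$, this flow exists for all time, preserves the area and the conformal class, and does not increase $\int K^2$. Its conformal factor converges uniformly to that of a metric of constant curvature.

\begin{lem}\label{exist}
If $V\le\frac1{15}$, then $\hat g$ has an admissible round metric.
\end{lem}

\begin{proof}
Let $\hat g_t$, $t\in[0,\infty]$, be the Calabi flow of $\hat g$ together with its limit. Then $V(\hat g_t)\le\frac1{15}$ for all $t$. Let $T$ be the set of $t$ for which $\hat g_t$ has an admissible round metric. Clearly $\infty\in T$.

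The round metrics of curvature $1$ in the conformal class form a single orbit of the M\"obius group. Those that are admissible for some $\hat g_t$ are uniformly equivalent to $\hat g$, so they lie in a compact part of this orbit. Hence $T$ is closed.

Let $t\in T$, and let $g_0$ be admissible for $\hat g_t$, with coordinate functions $y_1,y_2,y_3$. Pull $\hat g_t$ back by the flow of the conformal field $\nabla y_a$. The derivative of $\frac12\log\rho$ is $\l\nabla y_a,\nabla w\r-y_a$, so the derivative of $\fint wy_b$ is
\[
\fint w\,(3y_ay_b-\delta_{ab})-\tfrac13\delta_{ab}.
\]
This symmetric matrix is negative definite. Indeed, for a unit vector $e$,
\[
\Big|\fint w\,\big(3\l e,y\r^2-1\big)\Big|\le0.3\sqrt{4/5}<\tfrac13 .
\]
By the implicit function theorem, the orthogonality condition can be solved for times near $t$ by round metrics near $g_0$. The bound on $\|w\|_\infty$ persists, because it is strict at time $t$ by Lemma~\ref{apriori}. Hence $T$ is open, and so $0\in T$.
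\end{proof}

\subsection{Proof of Theorem~\ref{A} and Corollary~\ref{B}}
It remains to prove Proposition~\ref{red} for $s\ge3$. Denote the right-hand side of \eqref{goal} by $Z$. Since $\mu_{s+1}-\mu_s=2(s+1)$,
\[
0<Z\le\frac{(s+1)^2}{\mu_s\mu_{s+1}}=\frac1{s(s+2)}\le\frac1{15}.
\]
If $V>\frac1{15}$, we are done. Otherwise, Lemma~\ref{exist} gives an admissible round metric for $\hat g=\bar Kg$. Since $\mu_s\mu_{s+1}\ge240$, Lemmas~\ref{ext} and~\ref{apriori} yield
\[
Z\le\Big(\frac34+\frac{44}{240}\Big)V=\frac{14}{15}V .
\]
As $Z>0$, we obtain $V>Z$. This proves Theorem~\ref{A}.

For Corollary~\ref{B}, recall that $\lambda$ is an even integer, and so is $\mu_s$. If $\mu_s<\lambda<\mu_{s+1}$, then $(\lambda-\mu_s)(\mu_{s+1}-\lambda)\ge4s$. Proposition~\ref{red} then gives $V>4/((s+1)^2(s+2))$, contrary to the hypothesis.\qed

\section{Higher dimensions}

Let $n\ge3$. The letter $C$, and the constants in $O(\cdot)$, depend only on $n$. The quantities $\bar q$ and $\mathcal V$ do not change on passing to a finite cover, so we assume that $M$ is simply connected. Unless marked otherwise, operators, norms and mean values refer to $(S^n,g_0)$.

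\subsection{Comparison with a round metric}
We need a version of Ebin's slice theorem~\cite{Ebin}.

\begin{lem}\label{slice}
For every $\delta>0$ there is $\varepsilon>0$ with the following property. If $(M^n,g)$ is closed, simply connected and $\varepsilon$-round, then $M$ can be identified with $S^n$ so that $g=p(g_0+\gamma)$, where $p>0$ is a constant and
\[
\dv\gamma=0,\qquad\fint\tr\gamma=0,\qquad\|\gamma\|_{C^1}\le\delta,\qquad|pQ-I|\le\delta .
\]
\end{lem}

\begin{proof}
We use Klingenberg's injectivity radius estimate and the Cheeger--Gromov compactness theorem (cf.~\cite{Pet}). They show that for small $\varepsilon$ the metric $g'=cg$ is, after a diffeomorphism, as close to $g_0$ in $C^{1,\alpha}$ as we wish.

For a small $C^{2,\alpha}$ vector field $X$, put $\phi_X=\exp X$, and let $F(X,g')$ be the divergence of $g'$ with respect to $\phi_X^*g_0$. This is a smooth map into the $C^{0,\alpha}$ one-forms. Its derivative in $X$ at $(0,g_0)$ is $X\mapsto-\dv L_Xg_0$, which is elliptic and self-adjoint, with the Killing fields as its kernel. By the implicit function theorem, there is a small $X$ for which $F(X,g')$ is dual to a Killing field of $g_0$. Being a divergence, $F(X,g')$ is also orthogonal to the Killing fields of the nearby metric $\phi_X^*g_0$. Hence it vanishes, and $X$ is smooth by elliptic regularity.

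Push $g'$ forward by $\phi_X$. Then choose $p$, which is close to $1/c$, so that $\fint\tr\gamma=0$.
\end{proof}

From now on $g=p(g_0+\gamma)$ is as in Lemma~\ref{slice}, with $\delta$ small.

\begin{lem}\label{extn}
For every $r\geq 1$,
\[
(p\kappa_r-1)(1-p\kappa_{r+1})\le p^2\kappa_r\kappa_{r+1}\Big(\frac{\|\gamma\|^2}{n}+\frac Cp\|\nabla\gamma\|^2\Big).
\]
\end{lem}

\begin{proof}
At a point, choose a $g$-orthonormal frame $\{e_i\}$ with $g_0^{-1}=\sum P_i\,e_i\otimes e_i$. The $P_i$ are the eigenvalues of $p(I+\gamma)$. By \eqref{gauss},
\[
\tri_0x=\sum P_ih_{ii}-\Big(\sum P_i\Big)x+dx(\tau),
\]
where $\tau$ is the $g_0$-trace of the difference of the two connections. The three terms are mutually orthogonal, and $|\tau|_g^2\le Cp|\nabla\gamma|^2$.

By minimality, the matrix $\l h_{ii},h_{jj}\r$ has zero row sums. For $i\neq j$, the Gauss equation gives $-\l h_{ii},h_{jj}\r\le1-\sec(e_i,e_j)\le1$. Therefore
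\[
\Big|\sum P_ih_{ii}\Big|^2=-\sum_{i<j}\l h_{ii},h_{jj}\r(P_i-P_j)^2\le n\sum P_i^2-\Big(\sum P_i\Big)^2 .
\]
Since $\fint\tr\gamma=0$, it follows that
\[
\|\tri_0x\|^2\le n^2p^2+np^2\|\gamma\|^2+Cp\|\nabla\gamma\|^2,\qquad -\fint\l\tri_0x,x\r=np .
\]
Applying \eqref{gap} to $\Psi=x$, we get
\[
(np-\mu_r)(\mu_{r+1}-np)\le np^2\|\gamma\|^2+Cp\|\nabla\gamma\|^2 .
\]
Now divide by $\mu_r\mu_{r+1}=n^2/(\kappa_r\kappa_{r+1})$.
\end{proof}

\begin{lem}\label{intn}
If $\delta$ is small enough, then
\[
\frac{\|\gamma\|^2}n\le\Big[\Big(\frac{n-1}{n+1}\Big)^2+C\delta\Big]p^2\mathcal V,\qquad\|\gamma\|_{H^2}^2+|p\bar q-1|\le Cp^2\mathcal V .
\]
\end{lem}

\begin{proof}
Let $\tri_L\gamma=\nabla^*\nabla\gamma+2n\gamma-2(\tr\gamma)g_0$ be the Lichnerowicz Laplacian of $g_0$, and put
\[
L\gamma=\tri_L\gamma-2(n-1)\gamma-\Hess\tr\gamma .
\]
Since $\dv\gamma=0$, the variation formula for the Ricci tensor \cite[1.174]{Bes} gives
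\begin{equation}\label{ric}
pQ=I+\frac{L\gamma}{2(n-1)}+R,\qquad|R|\le C\big(|\gamma|^2+|\gamma||\nabla^2\gamma|+|\nabla\gamma|^2\big).
\end{equation}
We claim that
\begin{equation}\label{coer}
\|L\gamma\|\ge2(n+1)\|\gamma\|,\qquad\|\gamma\|_{H^2}\le C\|L\gamma\| .
\end{equation}

For a spherical harmonic $\psi$ with $\tri_0\psi=-\mu\psi$, the tensor $\gamma_\psi=\Hess\psi+(\mu-n+1)\psi g_0$ is divergence-free and has trace $(n-1)(\mu-n)\psi$. The function $\tr\gamma$ has mean zero. It is also orthogonal to the harmonics $y$ of degree one, because $\fint y\tr\gamma=-\fint\l\gamma,\Hess y\r=0$. Hence $\gamma$ is the sum of a transverse traceless tensor $\gamma'$ and of tensors $\gamma_\psi$, one for each degree $\ge2$. These summands are mutually orthogonal, and so are their images under $L$ and under $\tri_L$.

The full symmetrization of $\nabla\gamma'$ has squared norm $\frac13(\|\nabla\gamma'\|^2-2n\|\gamma'\|^2)$, as one sees by integrating by parts. So $\nabla^*\nabla\ge2n$ on transverse traceless tensors, and there $L=\nabla^*\nabla+2\ge2(n+1)$.

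For $\gamma_\psi$, we have $\tri_L\gamma_\psi=\mu\gamma_\psi$ and
\[
L\gamma_\psi=(\mu-2n+2)\gamma_\psi-(n-1)(\mu-n)\Hess\psi .
\]
The two terms are orthogonal. Also $\|\Hess\psi\|^2=\mu(\mu-n+1)\|\psi\|^2$ and $\|\gamma_\psi\|^2=(n-1)(\mu-n)(\mu-n+1)\|\psi\|^2$. Since $\mu\ge2(n+1)$ and $n\ge3$,
\[
\frac{\|L\gamma_\psi\|^2}{\|\gamma_\psi\|^2}=(\mu-2n+2)^2+(n-1)\mu(\mu-n)\ge2(n-1)(n+1)(n+2)\ge4(n+1)^2 .
\]
This proves the first inequality in \eqref{coer}. The same formulas give $\|\tri_L\gamma\|\le C\|L\gamma\|$, and the second inequality follows by the elliptic estimate.

We have $\fint\tr L\gamma=0$, and the volume element of $g_0+\gamma$ is $1+O(|\gamma|)$ times that of $g_0$. Thus \eqref{ric} and \eqref{coer} give
\[
\|R\|+|p\bar q-1|\le C\delta\|L\gamma\|,\qquad|p\bar q-1|\le C\|L\gamma\|^2 .
\]
Consequently,
\[
p^2\mathcal V=\big(1+O(\delta)\big)\frac{\|L\gamma\|^2}{4n(n-1)^2},
\]
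and the lemma follows from \eqref{coer}.
\end{proof}

\subsection{Proof of Theorem~\ref{C}}
Write $a=\kappa_{r+1}$ and $b=\kappa_r$, and let $G(y)=(pb-y)(y-pa)$. Since $a\le\bar q\le b$ and $p\bar q=1+O(\delta)$, we have
\[
p^2ab\le1+C\delta+\frac Cr,\qquad p(b-a)+\frac1p\le\frac Cr .
\]
Lemmas~\ref{extn} and~\ref{intn} then give
\[
G(1)\le\Big[\Big(\frac{n-1}{n+1}\Big)^2+C\delta+\frac Cr\Big]p^2\mathcal V .
\]
By Lemma~\ref{intn} again,
\[
|G(p\bar q)-G(1)|=|p\bar q-1|\,|pa+pb-p\bar q-1|\le C\Big(\delta+\frac1r\Big)p^2\mathcal V .
\]
As $G(p\bar q)=p^2(b-\bar q)(\bar q-a)$, inequality \eqref{mainC} follows once $C\delta\le\eta$. If $\mathcal V=0$, then $\gamma=0$ by Lemma~\ref{intn}, so $M$ has constant curvature. The sharpness for $n=3$ is proved in Section~\ref{berger}.\qed

\subsection{Proof of Corollary~\ref{D}}
Put $\Pi=(b-\bar q)(\bar q-a)\ge0$. If the eigenvalues of $Q$ lie in an interval $[a',b']$, then averaging $\tr[(Q-a'I)(b'I-Q)]\ge0$ gives $\mathcal V\le(b'-\bar q)(\bar q-a')$. In particular $\mathcal V\le\Pi$. By Theorem~\ref{C}, it suffices to show that $\Pi=0$.

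(i) Fix $\eta$ and $r_0$ so that the bracket in \eqref{mainC} is less than $1$ for $r\ge r_0$, and take $\varepsilon\le\min\{\varepsilon(n,\eta),\frac12\}$. If $r\ge r_0$, then \eqref{mainC} and $\mathcal V\le\Pi$ force $\Pi=0$. If $r<r_0$, choose $[a',b']\subset[a,b]$ of length at most $2\varepsilon b$. Then
\[
\mathcal V\le2\varepsilon b\min\{b-\bar q,\ \bar q-a\}\le\frac{4\varepsilon b}{b-a}\,\Pi\le4\varepsilon(r+1)\Pi .
\]
Now \eqref{mainC} gives $\Pi\le C\varepsilon r_0\Pi$, so $\Pi=0$ when $\varepsilon$ is small enough.

(ii) The hypotheses give $b-(n-1)(b-a)\le\sec\le b$. Since $b/a\to1$, the manifold is $\varepsilon_n$-round for large $r$, and (i) applies.

(iii) In dimension three the hypothesis gives $2a-b\le\sec\le2b-a$, and (i) applies again for large $r$.\qed

\subsection{Minimal Berger spheres}\label{berger}
Let $n=3$, let $r$ be odd, and put $\Lambda=(r+1)(r+3)$. Write the round metric of $S^3\subset\mathbb C^2$ as $\omega^2+g_H$, where $\omega$ is dual to the unit Hopf field $\xi$. The Berger metric $g_t=t\omega^2+g_H$ has Laplacian $\tri_0+(t^{-1}-1)\xi^2$, and its tensor $Q$ has eigenvalues $t,\,2-t,\,2-t$. Take $t=r^2/(\Lambda-2r)$.

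Let $x_1(z)=z^{\otimes r}$, and let $x_2$ be the Hopf map followed by Calabi's immersion of degree $(r+1)/2$. Both take values in unit spheres and satisfy $\tri_{g_t}x_i=-\Lambda x_i$. They induce the forms $r^2\omega^2+rg_H$ and $\frac\Lambda2g_H$, respectively. With $\theta=\Lambda/(3(\Lambda-2r))\in(0,1)$, the map
\[
x=\big(\sqrt\theta\,x_1,\ \sqrt{1-\theta}\,x_2\big)
\]
induces $g=\frac\Lambda3g_t$ and satisfies $\tri_gx=-3x$. It is therefore minimal, by Takahashi's theorem~\cite{Tak}.

Put $d=1-t=\frac{2r+3}{r^2+2r+3}$ and $d'=\frac{2r+3}{r^2+2r}$. Then
\[
\bar q=\kappa_{r+1}\Big(1+\frac d3\Big),\qquad\kappa_r=\kappa_{r+1}(1+d'),\qquad\mathcal V=\frac89\,d^2\kappa_{r+1}^2 .
\]
So the normalized scalar curvature is constant and lies strictly inside the $r$-th gap. As $r\to\infty$, these spheres are $\varepsilon$-round with $\varepsilon\to0$, and
\[
\frac{(\kappa_r-\bar q)(\bar q-\kappa_{r+1})}{\mathcal V}=\frac{3d'-d}{8d}\longrightarrow\frac14 .
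\]
This completes the proof of Theorem~\ref{C}.

\end{document}
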